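\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\cO}{\mathcal O}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\trdeg}{tr.deg}

\title[Multi-section rings by adjunction]{The class groups and the canonical modules of multi-section rings, by adjunction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Kurano's theorem on the divisor class group and the graded canonical module of the multi-section ring $T(X;D_1,\dots,D_s)$ of a normal projective variety over an arbitrary field. To find the canonical module, we add an ample divisor to the list $D_1,\dots,D_s$ and then delete the $D_i$ one at a time. Local duality and Serre duality replace the equivariant twisted inverse functor.
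\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to give an elementary proof of the main theorem of Kurano~\cite{K} on multi-section rings.

We write $\N_0$ for the non-negative integers and $\N$ for the positive integers. Let $k$ be any field, and let $X$ be a normal projective variety over $k$ of dimension $d>0$. Let $C^1(X)$ be the set of prime divisors on $X$. For a Weil divisor $F$, let $F_V$ be its coefficient at $V\in C^1(X)$, let $\overline F$ be its class in $\Cl(X)$, and put
\[
H^0(F)=\{g\in k(X)^\times\mid \dv_X(g)+F\ge0\}\cup\{0\}.
\]
We fix a Weil divisor $K_X$ such that $\cO_X(K_X)$ is the dualizing sheaf.

Let $D_1,\dots,D_s$ be Weil divisors on $X$. For $n\in\Z^s$ we abbreviate $nD=\sum_in_iD_i$ and $t^n=t_1^{n_1}\cdots t_s^{n_s}$. Let $\varepsilon_j$ be the $j$-th unit vector and $\one=(1,\dots,1)$. Inside $A=k(X)[t_1^{\pm1},\dots,t_s^{\pm1}]$ we consider
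\[
T=T(X;D_1,\dots,D_s)=\bigoplus_{n\in\N_0^s}H^0(nD)t^n,
\qquad
M_F=\bigoplus_{n\in\Z^s}H^0(F+nD)t^n .
\]
The multi-section ring $T$ has the homogeneous ideals
\[
Q_V=M_{-V}\cap T\quad(V\in C^1(X)),
\qquad
Q_j=\bigoplus_{n_j>0}H^0(nD)t^n\subset T\quad(1\le j\le s).
\]
The quotient $T_j=T/Q_j$ is the multi-section ring of the list with $D_j$ deleted. Put
\[
U=\{j\mid \trdeg_kT_j=d+s-1\}.
\]
For a Weil divisor $F$ and $c\in\Z^s$, define
\begin{align*}
N(F,c)&=M_F\cap t^c\,k(X)[t_1,\dots,t_s,\{t_j^{-1}\mid j\notin U\}]\\
&=\bigoplus_{\substack{n\in\Z^s\\ n_j\ge c_j\ (j\in U)}}H^0(F+nD)t^n .
\end{align*}

If $T$ is Noetherian, its graded canonical module $\omega_T$ is the graded $k$-dual of $H^{\dim T}_\fm(T)$, where $\fm$ is the homogeneous maximal ideal. This is the usual definition \cite{GW}. It agrees with the equivariant definition used in \cite{K}; see \cite[Remark~3.4]{HK}.

When $s=1$ and $D_1$ is ample, the class group and the canonical module of $T$ are classical; see Watanabe~\cite{W}. Next consider the $\Z^s$-graded ring $R=M_0$, and suppose that $\sum_i\Z D_i$ contains an ample Cartier divisor. Elizondo, Kurano and Watanabe~\cite{EKW} proved that $\Cl(R)\simeq\Cl(X)/\sum_i\Z\overline{D_i}$. Hashimoto and Kurano~\cite{HK} proved that $\omega_R\simeq M_{K_X}$ if $R$ is Noetherian. Generalizations are given in \cite{AEK} and \cite{H2}. None of these results on $R$ is used below.

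We shall prove the following.

\begin{Theorem}[cf.\ {\cite[Theorem~1.3]{K}}]\label{Main}
Assume that $\N_0D_1+\dots+\N_0D_s$ contains an ample Cartier divisor.
\begin{enumerate}
\item $T$ is a Krull domain.
\item The homogeneous prime ideals of $T$ of height one are exactly the $Q_V$ with $V\in C^1(X)$ and the $Q_j$ with $j\in U$.
\item Sending $\overline F$ to the class of $N(F,0)$ defines a map $q$ for which
\[
0\longrightarrow\sum_{j\notin U}\Z\overline{D_j}\longrightarrow\Cl(X)\stackrel{q}{\longrightarrow}\Cl(T)\longrightarrow0
\]
is exact.
\item If $T$ is Noetherian, then $\omega_T\simeq N(K_X,\one)$ as $\Z^s$-graded modules. The class of $\omega_T$ is $q(\overline{K_X+\sum_iD_i})$. Hence $\omega_T$ is free if and only if $\overline{K_X+\sum_iD_i}\in\sum_{j\notin U}\Z\overline{D_j}$.
\end{enumerate}
\end{Theorem}

\begin{Remark}
Kurano assumes that $\N D_1+\dots+\N D_s$ contains an ample Cartier divisor, so Theorem~\ref{Main} contains his theorem. The weaker hypothesis is what our induction needs; see Example~\ref{ex3}.
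\end{Remark}

The proof of (4) in \cite{K} constructs a bundle over the regular locus of $X$ and checks on charts that it agrees with $\operatorname{Spec}T$ in codimension one. It then applies Hashimoto's equivariant twisted inverse functor~\cite{H1}. For the ring $R$, a proof without this functor is given in \cite[Section~4]{HK}, under additional assumptions which include smoothness of the regular locus of $X$ over $k$.

Our proof uses only the exact sequence $0\to Q_j\to T\to T_j\to0$. We know in advance that $\omega_T\simeq N(F,c)$ for some $F$ and $c$. The sequence embeds the part of $M_F$ lying just below $N(F,c)$, in degree $n_j=c_j-1$, into $\omega_{T_j}$. This forces $c_j=1$. Since a normal ring is Cohen--Macaulay in codimension two, it also shows that the class of $F$ does not change when $D_j$ is deleted. By adding and deleting divisors we reach the case of one ample divisor, which is Serre duality.

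Several ingredients are borrowed. For (1)--(3) we use the valuations and the divisor computation of \cite{EKW} and \cite{K}, applied directly to $T$. The idea of writing the canonical module as a divisorial ideal with unknown coefficients appears in \cite[Section~4]{HK}; see also \cite{BB} for monoid rings. The equality $c_j=1$ is an analogue of the fact that a Rees algebra has $a$-invariant $-1$ \cite{GN}. Our auxiliary ring is a multigraded form of the Rees algebra of the degree filtration of a section ring, used in \cite{HS}. The point of this paper is the deletion argument, Lemma~\ref{adj}.

\section{Examples}

The examples are not needed for the proof.

\begin{Example}
Let $X=\mathbb P^d$, let $D_1$ be a hyperplane, and let $D_2=0$. Then $T=k[x_0,\dots,x_d,t_2]$ with $\deg x_i=(1,0)$, and $U=\{2\}$. Theorem~\ref{Main} gives $\Cl(T)=0$ and
\[
\omega_T\simeq\bigoplus_{n_1\in\Z,\ n_2\ge1}H^0((n_1-d-1)D_1)t^n\simeq T(-d-1,-1),
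\]
as expected for a polynomial ring.
\end{Example}

\begin{Example}
Let $X$ be a smooth curve of positive genus, and let $D_1=D_2=H$ be ample. Then $U=\{1,2\}$. For $j=2$, the embedding described in the introduction is
\[
\bigoplus_{n\ge1}H^0(K_X+nH)t_1^n\longrightarrow\omega_{T_2}=\bigoplus_{n\in\Z}H^0(K_X+nH)t_1^n .
\]
It is not surjective in degree $0$. Its cokernel is supported at $\fm$, which has height three. Thus we cannot expect the embedding to be an isomorphism beyond codimension two, and we shall not need more.
\end{Example}

\begin{Example}\label{ex3}
Let $H$ be an ample Cartier divisor, and let $D$ be a Weil divisor that is not $\mathbb Q$-Cartier. Then $\N H+\N D$ contains no Cartier divisor, but Theorem~\ref{Main} applies to $T(X;H,D)$. Rings of this kind may occur as intermediate steps in the proof of (4).
\end{Example}

\section{Proof of Theorem~\ref{Main}}

Fix $a\in\N_0^s$ such that $H=aD$ is an ample Cartier divisor. Let $L$ be the field of fractions of $A$, and let $S$ be the set of non-zero homogeneous elements of $T$.

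We use two textbook facts on Krull domains (\cite[\S12]{Mat}, \cite[Chapter~VII]{B}). Let $G$ be a domain with field of fractions $L$.
\begin{itemize}
\item[(K1)] Suppose that $G$ is the intersection of a family of discrete valuation rings of $L$, and that each non-zero element of $G$ is a unit in almost all of them. This means that $G$ is a Krull domain. Then $G_P$ belongs to the family for every prime $P$ of height one. We write $v_P$ for its valuation.
\item[(K2)] For a Krull domain $G$, the map
\[
E=\sum_PE_P\,P\ \longmapsto\ I(E)=\{f\in L\mid v_P(f)\ge-E_P\text{ for all }P\}
\]
is a bijection from divisors to divisorial fractional ideals, and $I(E)_P=\{f\mid v_P(f)\ge -E_P\}$. We have $\Hom_G(I(E'),I(E))=I(E-E')$. This bijection identifies $\Cl(G)$ with the set of isomorphism classes of divisorial fractional ideals. If $G$ is Noetherian, these ideals are the non-zero finitely generated reflexive submodules of $L$.
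\end{itemize}

For $V\in C^1(X)$ and $1\le j\le s$, define functions on $A$ by
\[
v_V\Big(\sum_ng_nt^n\Big)=\min_{g_n\ne0}\big(\ord_V(g_n)+(nD)_V\big),
\qquad
v_j\Big(\sum_ng_nt^n\Big)=\min_{g_n\ne0}n_j .
\]
Let $\pi$ be a uniformizer of $\cO_{X,V}$, and put $u_i=\pi^{-(D_i)_V}t_i$. Then $v_V$ is the $\pi$-adic valuation of $\cO_{X,V}[u_1,\dots,u_s]$, and $v_j$ is the $t_j$-adic valuation. So we have pairwise distinct discrete valuations $v_\gamma$ of $L$, where $\gamma$ runs over the $V$'s and the $j$'s. Let $W_\gamma$ be their valuation rings. By definition,
\begin{equation}\label{cap}
T=A\cap\bigcap_\gamma W_\gamma,\qquad Q_\gamma=\{f\in T\mid v_\gamma(f)>0\}.
\end{equation}
In particular each $Q_\gamma$ is prime.

For any Weil divisor $F$ and any $n\in\Z^s$, the sheaf $\cO_X(F+nD+lH)$ is generated by global sections when $l\gg0$. Choosing a section that generates it at the generic point of $V$, we find that
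\begin{equation}\label{gen}
H^0(F+(n+la)D)\,t^{n+la}\ \text{ contains an element $h$ with }v_V(h)=-F_V .
\end{equation}

\begin{Lemma}\label{val}
\begin{enumerate}
\item $S^{-1}T=A$, and $T$ is a Krull domain.
\item $T_{Q_V}=W_V$ for every $V\in C^1(X)$.
\item $Q_j$ has height one if and only if $j\in U$. In this case $T_{Q_j}=W_j$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Fix $V$. Let $f=gt^n$ with $g\in k(X)^\times$ and $n\in\N_0^s$, and let $E$ be the least effective divisor with $\dv_X(g)+nD+E\ge0$. By \eqref{gen} there is an element $h\in H^0(lH-E)t^{la}$ with
\[
v_V(h)=E_V=\max\{0,-v_V(f)\}.
\]
Both $h$ and $hf$ lie in $S$. Hence $f$ is a unit of $S^{-1}T$, and $f\in T_{Q_V}$ if $v_V(f)\ge0$.

The first conclusion gives $S^{-1}T=A$. The ring $A$ is factorial, and a non-zero element of $A$ has value $0$ under almost all $v_\gamma$. So \eqref{cap} proves (1).

The second conclusion gives $\cO_{X,V}[u_1,\dots,u_s]\subset T_{Q_V}\subset W_V$. Elements of $T_{Q_V}$ of value $0$ are units of $T_{Q_V}$. Since $W_V=\cO_{X,V}[u_1,\dots,u_s]_{(\pi)}$, we obtain (2).

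If $Q_j$ has height one, then $T_{Q_j}$ is a discrete valuation ring of $L$ contained in $W_j$, so it equals $W_j$. Comparing residue fields, we see that $T_j$ has field of fractions $k(X)(t_i\mid i\ne j)$. Thus $j\in U$.

For the converse, recall that dividing a $k$-domain of finite transcendence degree by a non-zero prime $P$ lowers the transcendence degree. Indeed, let $x$ lift a transcendence basis of the quotient, so that $k[x]\cap P=0$. A non-zero element of $P$ is transcendental over $k[x]$, since otherwise the constant term of an equation of least degree would be a non-zero element of $k[x]\cap P$. Now (1) gives $\trdeg_kT=d+s$ and $Q_j\ne0$. If $j\in U$, there is therefore no prime strictly between $0$ and $Q_j$.
\end{proof}

This proves Theorem~\ref{Main}~(1). Put $\Gamma=\{Q_V\mid V\in C^1(X)\}\cup\{Q_j\mid j\in U\}$. By Lemma~\ref{val}, these are pairwise distinct homogeneous primes of height one. Conversely, let $P$ be a prime of height one that meets $S$. Then $T_P$ does not contain $A$, so \eqref{cap} and (K1) give $T_P=W_\gamma$ for some $\gamma$. Hence $P=Q_\gamma$, and $P\in\Gamma$ by Lemma~\ref{val}~(3). This proves Theorem~\ref{Main}~(2).

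The height one primes outside $\Gamma$ are those disjoint from $S$, and they correspond to the prime elements of the factorial ring $A=S^{-1}T$. Hence every divisor on $T$ is linearly equivalent to one supported on $\Gamma$, that is, to one of the form
\[
[F,c]=\sum_VF_V\,Q_V-\sum_{j\in U}c_j\,Q_j .
\]
Also, $\dv_T(f)$ is supported on $\Gamma$ if and only if $f$ is a unit $gt^n$ of $A$. The definitions of $v_V$ and $v_j$ give
\begin{equation}\label{div}
I([F,c])=N(F,c),\qquad \dv_T(gt^n)=[\dv_X(g)+nD,\,-n].
\end{equation}
Thus $F\mapsto[F,0]$ induces a homomorphism $q:\Cl(X)\to\Cl(T)$. It is surjective because
\begin{equation}\label{shift}
[F,c]+\dv_T(t^c)=[F+cD,0].
\end{equation}
By \eqref{div}, $[F,0]$ is principal if and only if $F=\dv_X(g)+nD$ for some $g$ and $n$ with $n_j=0$ for all $j\in U$. This proves Theorem~\ref{Main}~(3).

\medskip

From now on $T$ is Noetherian, and isomorphisms of graded modules preserve degrees. Replacing $k$ by its finite extension $H^0(X,\cO_X)$ changes neither $U$ nor the isomorphism classes of $\omega_T$ and $\cO_X(K_X)$. So we may assume that the degree zero part of $T$ is $k$. Then $T$ is a finitely generated normal $k$-domain of dimension $e=d+s$.

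For a finitely generated graded $T$-module $M$, let $\mathsf K^i(M)$ be the graded $k$-dual of $H^i_\fm(M)$, so that $\omega_T=\mathsf K^e(T)$. Write $T$ as a graded quotient of a polynomial ring $B$ in $r$ variables. Local duality says that $\mathsf K^i(M)\simeq\Ext_B^{r-i}(M,B)$ up to a shift of degrees (\cite[Section~3.6]{BH}, \cite{GW}). We need the following standard properties.
\begin{itemize}
\item[(D1)] $\omega_T$ is a finitely generated reflexive module of rank one (see \cite{Ao}).
\item[(D2)] $\mathsf K^e(M)\simeq\Hom_T(M,\omega_T)$, functorially in $M$. This holds because $H^e_\fm$ is right exact, so that $H^e_\fm(M)=M\otimes_TH^e_\fm(T)$.
\item[(D3)] $\mathsf K^{e-1}(T)_\fp=0$ for every prime $\fp$ of height at most two. Indeed, $T_\fp$ is Cohen--Macaulay by normality. By the Auslander--Buchsbaum formula, it has projective dimension $r-e$ over the corresponding localization of $B$.
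\end{itemize}

We say that a Weil divisor $F$ \emph{represents} $\omega_T$ if $\omega_T\simeq N(F,\one)$. This depends only on $\overline F$, since $N(F+\dv_X(g),\one)=g^{-1}N(F,\one)$.

\begin{Lemma}\label{adj}
\begin{enumerate}
\item Some Weil divisor represents $\omega_T$.
\item Suppose that $\sum_{i\ne j}\N_0D_i$ contains an ample Cartier divisor. If $F$ represents $\omega_T$ and $F'$ represents $\omega_{T_j}$, then $\overline F=\overline{F'}$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) The non-zero homogeneous elements of $A$ are units, and they occur in every degree. So the graded rank one $A$-module $S^{-1}\omega_T$ is isomorphic to $A$. By (D1), this identifies $\omega_T$ with a graded divisorial fractional ideal that generates $A$. Its divisor is supported on $\Gamma$, so by \eqref{div} we may write $\omega_T=N(F,c)$. We must show that $c_j=1$ for $j\in U$.

Let $j\in U$, so that $\dim T_j=e-1$. Apply $\mathsf K^\bullet$ to $0\to Q_j\to T\to T_j\to0$. Since $\mathsf K^e(T_j)=0$, we obtain from (D2) an exact sequence of graded modules
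\[
0\longrightarrow\omega_T\longrightarrow\Hom_T(Q_j,\omega_T)\longrightarrow\omega_{T_j}\longrightarrow\mathsf K^{e-1}(T),
\]
whose first map is restriction. By (K2), that map is the strict inclusion $N(F,c)\subset N(F,c-\varepsilon_j)$. Its cokernel $C$ is therefore non-zero, lives in degrees with $n_j=c_j-1$, and fits into an exact sequence
\begin{equation}\label{res}
0\longrightarrow C\longrightarrow\omega_{T_j}\longrightarrow\mathsf K^{e-1}(T).
\end{equation}
The ring $T_j$ lives in degrees with $n_j=0$. So does the \v Cech complex computing its local cohomology, and hence so does $\omega_{T_j}$. Thus $c_j=1$.

(2) The preceding results apply to $T_j$ as well as to $T$. In particular $\trdeg_kT_j=d+s-1$ by Lemma~\ref{val}~(1), so $j\in U$. We use \eqref{res} with $\omega_T=N(F,\one)$. Here
\[
C=\bigoplus_{\substack{n_j=0\\ n_i\ge1\ (i\in U\setminus\{j\})}}H^0(F+nD)t^n
\]
is a graded $T_j$-submodule of $A_j=k(X)[t_i^{\pm1}\mid i\ne j]$. Identify $\omega_{T_j}$ with the module $N'=N(F',\one)\subset A_j$ formed for the ring $T_j$. After inverting the non-zero homogeneous elements of $T_j$, the injection $C\to N'$ becomes a degree-preserving automorphism of the $A_j$-module $A_j$. So it is multiplication by some $g\in k(X)^\times$.

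Fix $V\in C^1(X)$. By Lemma~\ref{val}~(2), the restriction of $v_V$ is the valuation of a height one prime $\fp'$ of $T_j$. The preimage $\fp$ of $\fp'$ in $T$ satisfies $\dim T/\fp=e-2$, so it has height two. By (D3) and \eqref{res},
\[
gC_{\fp'}=N'_{\fp'}.
\]
The least value of $v_V$ on $C$ is $-F_V$, and the least value on $N'$ is $-F'_V$. Indeed, these are lower bounds by definition, and they are attained by \eqref{gen} applied to $T_j$ with $n=(1,\dots,1)$. Therefore $\ord_V(g)-F_V=-F'_V$. As $V$ was arbitrary, $F=F'+\dv_X(g)$.
\end{proof}

We now prove Theorem~\ref{Main}~(4). Put
\[
T^{(i)}=T(X;H,D_1,\dots,D_i)\qquad(0\le i\le s).
\]
Each of these lists satisfies the hypothesis of the theorem, since it contains $H$. Grade the Noetherian ring $T[y_0,y_1,\dots,y_s]$ by $\deg y_0=-a$ and $\deg y_i=-\varepsilon_i$ for $i\ge1$. Its degree zero part is
\[
\bigoplus_{m\in\N_0,\ n\in\N_0^s}H^0(mH+nD)\,t^{ma+n}y_0^my_1^{n_1}\cdots y_s^{n_s}\ \simeq\ T^{(s)}.
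\]
The degree zero part of a Noetherian graded ring is Noetherian. Hence $T^{(s)}$ and its quotients $T^{(i)}$ are Noetherian.

Every arrow in the diagram
\[
T\longleftarrow T^{(s)}\longrightarrow T^{(s-1)}\longrightarrow\cdots\longrightarrow T^{(0)}=T(X;H)
\]
deletes one divisor, and the remaining list still has an ample Cartier divisor among its non-negative combinations. By Lemma~\ref{adj}, the canonical modules of all these rings are represented by the same divisor class.

It remains to find this class for the section ring $T^{(0)}$, for which $U=\emptyset$. Since $d\ge1$, we have $H^{d+1}_\fm(T^{(0)})=\bigoplus_{n\in\Z}H^d(X,\cO_X(nH))$. The defining property of the dualizing sheaf \cite[III.7]{Ha} then gives
\[
\omega_{T^{(0)}}\simeq\bigoplus_{n\in\Z}\Hom_{\cO_X}\big(\cO_X(-nH),\cO_X(K_X)\big)=\bigoplus_{n\in\Z}H^0(K_X+nH)t^n .
\]
So $K_X$ represents $\omega_{T^{(0)}}$, and hence it represents $\omega_T$. That is, $\omega_T\simeq N(K_X,\one)$.

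By \eqref{shift}, the class of $\omega_T$ is $q(\overline{K_X+\sum_iD_i})$. A divisorial ideal is free exactly when its class is zero, so the last assertion of (4) follows from (3). This completes the proof of Theorem~\ref{Main}. \qed

\end{document}
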